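# A short proof that free $C^*$-algebras on operator spaces are residually finite-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pestov proved that the free $C^*$-algebra on an operator space is residually finite-dimensional. We deduce this from one observation: the elements on which the finite-dimensional compressions eventually agree *exactly* with a faithful representation, at each vector, form a subalgebra. The proof needs neither the construction of a subspace from words in the generators nor the strong operator topology.

## 1. Introduction

Residual finite-dimensionality (RFD) of a $C^*$-algebra means that each nonzero element survives in some finite-dimensional representation. Choi [1] established this property for the full $C^*$-algebra of the free group on two generators. Goodearl and Menal [6] did so for the $C^*$-algebra freely generated by a set of contractions, and Exel and Loring [4] for free products of RFD algebras. Pestov [10, Theorem 4.1] extended the Goodearl–Menal theorem to the free $C^*$-algebra $C^*\langle X\rangle$ on an arbitrary operator space $X$.

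Our aim is to simplify the proof of Pestov's theorem. We know of two short arguments for it. Both compress the generators to a finite-dimensional subspace $V$, as we shall.

The first fixes a polynomial and a vector, builds $V$ by applying words of bounded length to the vector, and checks that compression does not change the action of those words on it. This is Pestov's argument, which he combines with a criterion from [4]. Versions for other universal algebras, without that criterion, appear in [5, Lemma 2.7], [2, Theorem 5.1] and [3, Theorem 3.1].

The second lets $V$ increase. It uses strong$^*$ convergence of the compressions, joint continuity of multiplication on bounded sets, and lower semicontinuity of the norm. Loring [8] traces this method to Löwner and to [4, 6]. The shortest version we know is that of Courtney and Sherman [3, Proposition 2.2], which is written for one contraction but carries over to operator spaces.

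We take exact equality from the first argument and increasing subspaces from the second. The technical part of each then becomes unnecessary, since the passage from generators to products is a single substitution. The complete proof is in Section 4, and Section 5 records a by-product on attainment of norms.

As in [10], algebras and morphisms are unital. For the non-unital theorem, omit the element $1$ from the proof.

## 2. Preliminaries

An *operator space* is a linear subspace $X$ of a $C^*$-algebra, with the inherited norms on the matrix spaces $M_n(X)$. A linear map on $X$ is *completely contractive* if, applied entrywise, it is contractive on every $M_n(X)$.

Let $H$ be a Hilbert space. Throughout, $V$ denotes a nonzero finite-dimensional subspace of $H$, and $P_V$ is the orthogonal projection onto it. The *compression*

$$B(H)\to B(V),\qquad T\mapsto P_VT|_V,$$

preserves adjoints and the unit. It is completely contractive, because on $n\times n$ matrices it is compression to $V^n\subset H^n$.

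A statement holds **for large $V$** if there is a finite set $F\subset H$ such that it holds for every $V\supset F$. Finitely many such statements hold simultaneously for large $V$, by taking the union of the finite sets. An expression $T\xi$ with $T\in B(V)$ is understood to require $\xi\in V$, which is true for large $V$.

We use two textbook facts: every $C^*$-algebra has an isometric representation on a Hilbert space, and morphisms of $C^*$-algebras are contractive.

## 3. The free $C^*$-algebra on an operator space

**Definition 3.1.** The algebra $C^*\langle X\rangle$ is a $C^*$-algebra containing $X$ completely isometrically, such that

1. the algebra generated by $1$, $X$ and $X^*$ is dense in it;
2. every complete contraction from $X$ to a $C^*$-algebra $B$ extends to a morphism $C^*\langle X\rangle\to B$.

These properties determine it up to isomorphism, and they are all that we use. For existence, give the free unital $*$-algebra over the vector space $X$ the $C^*$-seminorm $\|p\|=\sup_f\|\tilde f(p)\|$. Here $f$ runs over complete contractions from $X$ to $C^*$-algebras, and $\tilde f$ is the induced $*$-homomorphism. The supremum is finite because $\|f(x)\|\le\|x\|$. The Hausdorff completion satisfies (1) and (2). It contains $X$ completely isometrically because every $f$ is completely contractive and at least one is completely isometric.

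## 4. Finite-dimensional representations

**Theorem 4.1** (Pestov). *For every operator space $X$, the algebra $A=C^*\langle X\rangle$ is residually finite-dimensional.*

*Proof.* Realize $A$ as a unital $C^*$-subalgebra of $B(H)$. For each $V$, the complete contraction $x\mapsto P_Vx|_V$ on $X$ extends to a representation $\pi_V\colon A\to B(V)$. Let $D$ be the set of $a\in A$ such that, for each $\xi\in H$,

$$\pi_V(a)\xi=a\xi\quad\text{for large }V.\tag{$*$}$$

If $a\in\{1\}\cup X\cup X^*$, then $\pi_V(a)=P_Va|_V$, so $(*)$ holds as soon as $V$ contains $\xi$ and $a\xi$. The set $D$ is a linear subspace. It is also closed under products: if $a,b\in D$, then $(*)$ for the pairs $(b,\xi)$ and $(a,b\xi)$ gives

$$\pi_V(ab)\xi=\pi_V(a)\pi_V(b)\xi=\pi_V(a)\,b\xi=ab\xi\quad\text{for large }V.$$

Hence $D$ is dense in $A$.

By $(*)$, we have $\|a\|\le\sup_V\|\pi_V(a)\|$ for $a\in D$. So the contraction $\bigoplus_V\pi_V$ is isometric on $D$, and therefore on $A$. $\blacksquare$

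**Corollary 4.2** ([10], [6]). *The free $C^*$-algebra on a normed space, and the free $C^*$-algebra on a set of contractions, are residually finite-dimensional.*

*Proof.* Compression does not increase norms, so the representations $\pi_V$ exist in both cases. The proof above applies with $X$ the normed space or the set of generators. $\blacksquare$

## 5. Elements attaining their norm

Because $(*)$ is an equality, it gives more than a strong limit would. Let $R$ be the smallest unital subalgebra of $C^*\langle X\rangle$ that contains $X\cup X^*$ and contains $a^{-1}$ whenever $a\in R$ is invertible in $C^*\langle X\rangle$.

**Theorem 5.1.** *For every $a\in R$ there is a finite-dimensional representation $\pi$ of $C^*\langle X\rangle$ with $\|\pi(a)\|=\|a\|$.*

*Proof.* In the proof of Theorem 4.1, let $H$ be the direct sum of the GNS spaces of all states of $A$. Suppose that $b\in D$ is invertible in $A$, and let $\xi\in H$. For large $V$ we have $\pi_V(b)(b^{-1}\xi)=\xi$, and hence $\pi_V(b^{-1})\xi=b^{-1}\xi$. Thus $b^{-1}\in D$, and so $R\subset D$.

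Given $a\in R$, choose a state whose value at $a^*a$ is $\|a\|^2$. Its GNS vector is a unit vector $\xi$ with $\|a\xi\|=\|a\|$. By $(*)$, $\|\pi_V(a)\|=\|a\|$ for large $V$. $\blacksquare$

For polynomials, statements of this kind are proved in [2, 3, 5], and related positivity results for rational expressions are in [9]. The conclusion does not hold for all elements of $C^*\langle X\rangle$, even when $X=\mathbb C$ [3, Section 3].

## 6. Conclusion

All three arguments begin with compression and end with norm density. They differ in the steps between.

| | Explicit subspace [2, 3, 5, 10] | Strong limits [3, 8] | Theorem 4.1 |
|---|---|---|---|
| Choice of $V$ | built from words and a degree bound | none | none |
| Products | induction along each word, keeping every intermediate vector in $V$ | strong$^*$ convergence, then joint continuity on bounded sets | one substitution |
| Norm inequality | equality at a vector | lower semicontinuity | equality at a vector |

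The earlier proofs are already short, so the saving is modest in length and lies mainly in what must be verified. Unlike the first of them, ours does not supply a dimension bound without further counting.

The idea of compressing belongs to the papers cited, and $(*)$ is the convergence that ring theorists associate with the finite topology on linear operators [7]. Our contribution is only to use this convergence in place of both the words and the strong topology. We have not seen the proof in this form, although so elementary an argument may be known to specialists.
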